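\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Vect}{\mathrm{Vect}}
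\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Intersection numbers and Andr\'e's $p$-adic periods]
{Intersection numbers and the homogeneous space of Andr\'e's $p$-adic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona and Fr\u{a}\c{t}il\u{a} bounded the transcendence degree of Andr\'e's
$p$-adic periods by showing that the tensor embeddings of algebraic classes
modulo $p$ into de Rham cohomology form an affine homogeneous space. We give a
short direct proof of their theorem. Any tensor transformation preserves
intersection numbers and is therefore injective. It follows that the scheme of
these transformations has no invariant closed subschemes except the trivial
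ones, and so is a single orbit. The argument needs neither Haines's theorem,
nor invariant theory, nor a $\Qb$-structure on crystalline cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth projective variety over $\Qb$ with good reduction at a
place above $p$. Through Berthelot's comparison isomorphism, an algebraic class
on the special fiber has coordinates in $\Qb_p$ with respect to a basis of
$\mathrm H^*_\dR(X/\Qb)$. Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF} call these
numbers \emph{Andr\'e's $p$-adic periods}. Their main theorem bounds the
transcendence degree of such numbers by the dimension of a homogeneous space
under the motivic Galois group.

Their proof chooses a $\Qb$-structure on crystalline cohomology, translates the
problem into one about a pair of algebraic groups, and applies a theorem of
Haines. In \cite[Remark 6.6]{AF} they ask for a direct proof of
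representability which avoids this choice. The purpose of this note is to give
a direct and elementary proof of the whole theorem.

\subsection{From algebraic classes to the space of periods}\label{intro setting}
Let $M$ be a motive over $\Qb$ with good reduction, and $\gen M$ the tannakian
category it generates. An object $N$ of $\gen M$ has a de Rham realization
$R_\dR(N)$, a reduction $\spe(N)$, and a $\Qb$-vector space
\[
Z(N)=\Hom(\one,\spe(N))
\]
of algebraic classes modulo $p$. For a $\Qb$-algebra $R$, let $\cH'_M(R)$ be
the set of lax-monoidal natural transformations
\[
Z\otimes R\longrightarrow R_\dR\otimes R
\]
on $\gen M$, and let $\cH_M(R)$ be the subset of injective ones. The group
$G_\dR(M)=\Aut^\otimes(R_\dR|_{\gen M})$ acts on both by composition.

The crystalline cycle class, followed by the comparison isomorphism, is an
element of $\cH'_M(\Qb_p)$, called the \emph{Berthelot point}. Its matrix
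entries generate the $\Qb$-algebra $\cP_p(\gen M)\subset\Qb_p$. Those coming
from $M$ itself generate the subalgebra $\cP_p(M)$. Finally, let
$G_\crys(M)=\Aut^\otimes(R_\crys|_{\gen{\spe(M)}})$, a group over $\Qb_p$.

\subsection{Main results}
We work under the standing hypothesis of \cite{AF}, that homological and
numerical equivalence agree on the motives considered. The following statement
collects \cite[Theorems 5.10, 6.3 and 6.4]{AF}.

\begin{theorem}[Ancona--Fr\u{a}\c{t}il\u{a}]\label{main}
Let $M$ be as above.
\begin{enumerate}
\item One has $\cH_M=\cH'_M$.
\item This functor is represented by a smooth affine variety over $\Qb$,
homogeneous under $G_\dR(M)$.
\item The stabilizer of the Berthelot point is $G_\crys(M)$, and its orbit map
induces an isomorphism
\[
G_\dR(M)_{\Qb_p}/G_\crys(M)\simeq(\cH_M)_{\Qb_p}.
\]
\item The functor $R_\crys|_{\gen{\spe(M)}}$ has a $\Qb$-form $\eta_0$ with a
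tensor isomorphism $\eta_0\circ\spe\simeq R_\dR$. Each such choice gives an
equivariant isomorphism $G_\dR(M)/\Aut^\otimes(\eta_0)\simeq\cH_M$ over $\Qb$.
\item One has $\dim\cH_M=\dim G_\dR(M)-\dim G_\crys(M)$ and
\[
\trdeg_{\Qb}\cP_p(M)\le\trdeg_{\Qb}\cP_p(\gen M)\le\dim\cH_M.
\]
\end{enumerate}
\end{theorem}

The space $\cH'_M$ is defined by polynomial equations on matrices, so it is an
affine scheme, a priori of infinite type. We identify it in three steps.
\begin{enumerate}
\item[a)] Each of its points preserves intersection numbers, hence is injective
(Proposition~\ref{injective}).
\item[b)] On a proper invariant closed subscheme, some nonzero algebraic class
is sent to zero. By a), such a subscheme is empty (Proposition~\ref{simple}).
\item[c)] It follows that the scheme is isomorphic to the orbit of one vector in
a representation (Proposition~\ref{orbit}).
\end{enumerate}
The stabilizer can then be read off from the definitions. The argument works
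over any field of characteristic zero and does not require $G_\dR(M)$ to be
reductive. It therefore also proves the version over $\bQ$
\cite[Theorem 1.1]{AF} and the mixed version; see \S\ref{S:mixed}.

\subsection{Related work}
The theorem and all the objects in its statement are due to Ancona and
Fr\u{a}\c{t}il\u{a}. Their proof runs as follows. Deligne's result on fiber
functors over algebraic extensions \cite[Corollaire 6.20]{Del} and tannakian
duality for the special fiber identify $Z$ with $V\mapsto V^H$, for a reductive
subgroup $H$ of $G=G_\dR(M)$. Haines's theorem \cite{Hai}, stated in
\cite[Theorem 6.5]{AF}, identifies $\cH'_M$ with $\Spec\cO(G/H)$ and $\cH_M$
with the image of $G$ in it. Finally, the quotient by a reductive subgroup is
affine, which gives finite type, homogeneity and injectivity. The only other
treatment known to us is Dan-Cohen's, for mixed Tate motives \cite[\S4]{DC}. It
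works at the Berthelot point over a $p$-adic field, as we do, but it also rests
on Haines's result.

None of these steps is used below. We prove injectivity first and deduce the
geometry from it. We share with \cite{AF} the results that set up the problem,
namely Jannsen's theorem, Berthelot's isomorphism and neutral tannakian duality
for $\gen M$. Beyond these we need only the two basic facts on algebraic groups
recalled in \S\ref{S:conventions}. The reductive case of Haines's theorem and
the affineness of $G/H$ come out as consequences (Example~\ref{groups}).

The passage from invariant ideals to homogeneous spaces is an old idea. It
appears in the torsor theorem of Picard--Vessiot theory \cite[Chapter 1]{PS},
and Proposition~\ref{orbit} is a form of Magid's theorem on equivariantly simple
algebras \cite{Mag}, for which we give a direct proof. O'Sullivan \cite{OS} has
used equivariant algebras and their ideals to study rigid tensor categories, and
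Arzhantsev \cite{Arz} has used invariant ideals to study the affineness of
$G/H$. The rules for adding and multiplying matrix coefficients are the usual
ones for formal periods; see for instance \cite{HM}. Our contribution is to
show, by steps a) and b), that intersection numbers make this idea apply
directly to $\cH'_M$.

\subsection{Organization of the paper}
After the conventions, \S\ref{S:tannakian} lists the properties of motives that
we use. In \S\ref{S:periods} we define the space of periods and carry out
step~a). The proof is completed in \S\ref{S:homogeneous}. Other base fields and
mixed motives are discussed in \S\ref{S:mixed}.

\section{Conventions}\label{S:conventions}

\begin{enumerate}
\item \textbf{Fields.} The field $k$ has characteristic zero, and $L$ always
denotes an algebraically closed extension of $k$. Algebras are commutative and
unital. A subscript such as $V_L$ denotes extension of scalars. A variety is a
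reduced separated scheme of finite type, not necessarily connected.

\item\label{motives} \textbf{Motives.} We use the setting of \cite[\S2]{AF}.
Motives are homological, with coefficients in $\Qb$ and with the sign of the
commutativity constraint modified. Homological and numerical equivalence are
assumed to agree on $\gen M$ and on $\gen{\spe(M)}$. Numerical motives form a
semisimple abelian category \cite{Jan}, so both categories are semisimple and
tannakian. Berthelot's theorem \cite[V.2.3.2]{Ber} gives a tensor isomorphism
$R_\crys\circ\spe\simeq R_\dR\otimes\Qb_p$.

\item\label{translates} \textbf{Translates.} Let $V$ be a representation of a
linear algebraic group $G$ over $k$, and let $v\in V$. Then the $L$-span of
$G(L)v$ is $W_L$ for a subrepresentation $W\subset V$ containing $v$. Indeed,
write $gv=\sum a_i(g)v_i$ with $v_i\in V$ and with $a_i\in\cO(G)$ linearly
independent. As $G_L$ is reduced, the $a_i$ are $L$-linearly independent as
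functions on $G(L)$. Hence $G(L)v$ and the $v_i$ have the same $L$-span, and we
take for $W$ the $k$-span of the $v_i$.

\item\label{orbits} \textbf{Orbits.} Let $v\in V_L$ have stabilizer
$S\subset G_L$. The orbit $O$ of $v$ is smooth and open in its closure, and
$g\mapsto gv$ identifies $O$ with the quotient $G_L/S$
\cite[Propositions 1.8 and 6.7]{Bor}.
\end{enumerate}

\section{Tannakian categories and algebraic classes}\label{S:tannakian}

This section isolates what the proof uses about motives. It amounts to the
existence of dual bases for the intersection pairing.

\begin{notation}\label{data}
We fix the following data.
\begin{enumerate}
\item[(i)] A small tensor category $\cC$ over $k$ and a fiber functor
$\omega\colon\cC\to\Vect_k$ inducing an equivalence $\cC\simeq\Rep_k(G)$, where
$G=\Aut^\otimes(\omega)$ is a linear algebraic group.
\item[(ii)] A semisimple tannakian category $\cD$ over $k$ and a $k$-linear
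tensor functor $\spe\colon\cC\to\cD$, such that each object of $\cD$ is a direct
summand of some $\spe(N)$.
\item[(iii)] A field $K\supset k$, a $k$-linear tensor functor
$\eta\colon\cD\to\Vect_K$ and a tensor isomorphism
$\beta\colon\eta\circ\spe\to\omega_K$. We identify $\eta(\spe(N))$ with
$\omega(N)_K$ by means of $\beta$.
\end{enumerate}
\end{notation}

\begin{example}\label{motivic data}
Take $k=\Qb$, $K=\Qb_p$, $\cC=\gen M$, $\cD=\gen{\spe(M)}$, $\omega=R_\dR$,
$\eta=R_\crys$, and let $\beta$ be Berthelot's isomorphism. Condition (i) is
neutral tannakian duality for a category with a tensor generator
\cite[Theorem 2.11 and Proposition 2.20]{DM}. For (ii), an object of $\cD$ is a
subquotient of a sum of tensor products of copies of $\spe(M)$ and its dual.
Such a sum is of the form $\spe(N)$, and subquotients in $\cD$ are direct
summands by semisimplicity.
\end{example}

\begin{definition}
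The space of \emph{algebraic classes} of $N\in\cC$ is
\[
Z(N)=\Hom_\cD(\one,\spe(N)).
\]
The functor $Z$ is $k$-linear and $Z(\one)=\End(\one)=k$. The tensor product of
$z\in Z(N)$ and $z'\in Z(N')$ is a class $z\cdot z'\in Z(N\otimes N')$. The
\emph{intersection number} of $y\in Z(N^\vee)$ and $z\in Z(N)$ is
\[
\langle y,z\rangle=Z(\ev)(y\cdot z)\in k,
\]
where $\ev\colon N^\vee\otimes N\to\one$ is the evaluation.
\end{definition}

Under the identification $Z(N^\vee)=\Hom_\cD(\spe(N),\one)$, the intersection
number is the composite $y\circ z$. As $\cD$ is semisimple, we may write
$\spe(N)=\one^{\oplus n}\oplus P$ with $\Hom(\one,P)=0$. The $n$ inclusions
$z_j$ of $\one$ form a basis of $Z(N)$, and the $n$ projections $y_i$ onto
$\one$ satisfy
\begin{equation}\label{dual bases}
\langle y_i,z_j\rangle=\delta_{ij}.
\end{equation}

\section{The space of $p$-adic periods}\label{S:periods}

We keep Notation~\ref{data}. In this section we show that tensor
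transformations from $Z$ to $\omega$ are automatically injective, and we
describe the functions on the scheme which they form.

\begin{definition}\label{def H}
For a $k$-algebra $R$, let $\cH(R)$ be the set of families of $R$-linear maps
$c_N\colon Z(N)_R\to\omega(N)_R$, natural in $N\in\cC$, such that
\[
c_\one=\id_R\qquad\text{and}\qquad
c_{N\otimes N'}(z\cdot z')=c_N(z)\otimes c_{N'}(z').
\]
We usually omit the index $N$. The group $G$ acts on $\cH$ by $gc=g\circ c$. The
\emph{Berthelot point} $c_\eta\in\cH(K)$ is given by $c_\eta(z)=\eta(z)(1)$.
\end{definition}

In Example~\ref{motivic data}, $\cH$ is the functor $\cH'_M$ of
\S\ref{intro setting}.

\begin{proposition}\label{injective}
For every $k$-algebra $R$, every $c\in\cH(R)$ and every $N\in\cC$, the map $c_N$
is split injective.
\end{proposition}

\begin{proof}
Multiplicativity, and naturality with respect to $\ev$, show that $c$ preserves
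intersection numbers:
\[
\langle c(y),c(z)\rangle=\omega(\ev)\bigl(c(y\cdot z)\bigr)
=c_\one\bigl(Z(\ev)(y\cdot z)\bigr)=\langle y,z\rangle .
\]
Here the first bracket is the duality between $\omega(N^\vee)_R$ and
$\omega(N)_R$. By \eqref{dual bases}, the map
$v\mapsto\sum_i\langle c(y_i),v\rangle z_i$ is a left inverse of $c_N$.
\end{proof}

For $N\in\cC$, $z\in Z(N)_L$ and $\xi\in\omega(N)_L^\vee$, we write $[N,z,\xi]$
for the function $c\mapsto\xi(c(z))$ on $\cH_L$. When $z$ and $\xi$ are defined
over $k$, it is a function on $\cH$, called a motivic $p$-adic period in
\cite{AF}.

\begin{proposition}\label{functions}
The functor $\cH$ is represented by an affine $k$-scheme $\Spec A$, and $A$ is
generated by the motivic $p$-adic periods. Every element of $A_L$ can be written
as $[N,z,\xi]$ with $z\in Z(N)_L$ and with $\xi\in\omega(N)^\vee$ defined
over~$k$.
\end{proposition}

\begin{proof}
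Choose bases of all the spaces $Z(N)$ and $\omega(N)$. A point of $\cH(R)$ is
then a family of matrices over $R$ subject to polynomial equations with
coefficients in $k$. Let $A$ be the algebra with the matrix entries as
generators and these equations as relations. This proves the first assertion.

The functions $[N,z,\xi]$ with $z$ over $L$ and $\xi$ over $k$ include the
generators and the constants $\lambda=[\one,\lambda,1]$ for $\lambda\in L$. They
are closed under sums and products:
\begin{align*}
[N,z,\xi]+[N',z',\xi']&=[N\oplus N',(z,z'),(\xi,\xi')],\\
[N,z,\xi]\cdot[N',z',\xi']&=[N\otimes N',z\cdot z',\xi\otimes\xi'].
\end{align*}
So they exhaust $A_L$.
\end{proof}

\begin{definition}
The \emph{algebra of periods} $\cP\subset K$ is the image of the homomorphism
$A\to K$ given by $c_\eta$. In Example~\ref{motivic data} it is $\cP_p(\gen M)$.
\end{definition}

\section{Homogeneity and the transcendence bound}\label{S:homogeneous}

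In this section we prove the following statement and deduce Theorem~\ref{main}
from it. The notation is that of \S\ref{S:tannakian} and \S\ref{S:periods}.

\begin{theorem}\label{general}
The scheme $\cH$ is a smooth affine variety over $k$, homogeneous under $G$. The
stabilizer of $c_\eta$ is $\Aut^\otimes(\eta)$, and $g\mapsto gc_\eta$ induces
an isomorphism $G_K/\Aut^\otimes(\eta)\simeq\cH_K$. Moreover,
\[
\trdeg_k\cP\le\dim\cH=\dim G-\dim\Aut^\otimes(\eta).
\]
\end{theorem}

The main step is the next proposition.

\begin{proposition}\label{simple}
A closed subscheme of $\cH_L$ which is stable under $G(L)$ is either empty or
equal to $\cH_L$.
\end{proposition}

\begin{proof}
Let $I\subset A_L$ be its ideal, and suppose that $I$ contains a function
$f\ne0$. By Proposition~\ref{functions}, $f=[N,z,\xi]$ with $\xi$ defined over
$k$. By \S\ref{S:conventions}\eqref{translates}, the covectors $\xi\circ g$, for
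$g\in G(L)$, span $W_L$ for a subrepresentation $W\subset\omega(N)^\vee$
containing $\xi$. This inclusion is dual to a morphism $q\colon N\to N_1$ of
$\cC$ with $\omega(N_1)^\vee=W$, and naturality gives $f=[N_1,Z(q)z,\xi]$.
Replacing $N$ by $N_1$ and $z$ by $Z(q)z$, we may assume that the $\xi\circ g$
span $\omega(N)_L^\vee$.

The functions $[N,z,\xi\circ g]$ are the translates of $f$, so they lie in $I$.
Hence $[N,z,\xi']\in I$ for every covector $\xi'$. In other words, if $R=A_L/I$
and $c\in\cH(R)$ is the tautological point, then $c(z\otimes1)=0$. By
Proposition~\ref{injective}, $z\otimes1=0$ in $Z(N)_L\otimes_LR$. But $z\neq0$,
because $f\ne0$. Therefore $R=0$.
\end{proof}

\begin{proposition}\label{orbit}
Let $c\in\cH(L)$ have stabilizer $S\subset G_L$. Then $g\mapsto gc$ induces an
isomorphism $G_L/S\simeq\cH_L$.
\end{proposition}

\begin{proof}
The group $S$ is the intersection of the stabilizers of the vectors $c(z)$, for
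all $N$ and all $z\in Z(N)$. These are closed subgroup schemes of the noetherian
scheme $G_L$, so finitely many of them suffice. Taking a direct sum, we find one
object $N$ and one class $z\in Z(N)$ such that $S$ is the stabilizer of
$v=c(z)$. Let $O\simeq G_L/S$ be the orbit of $v$ in the affine space
$\omega(N)_L$; see \S\ref{S:conventions}\eqref{orbits}. We have equivariant
morphisms
\[
\sigma\colon O\to\cH_L,\quad gv\mapsto gc,
\qquad\qquad
\pi\colon\cH_L\to\omega(N)_L,\quad c'\mapsto c'(z).
\]
Give $\overline O$ and $\overline O\smallsetminus O$ their reduced structures.
We apply Proposition~\ref{simple} to three stable closed subschemes of $\cH_L$.

First, $\pi^{-1}(\overline O)$ contains $c$, so it is $\cH_L$. Second,
$\pi^{-1}(\overline O\smallsetminus O)$ does not contain $c$, so it is empty.
Thus $\pi$ factors through $O$, and $\pi\sigma=\id_O$ by the formulas above.
Third, the equalizer of $\sigma\pi$ and $\id_{\cH_L}$ is closed, since $\cH_L$
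is affine. It is stable and contains $c$, so it is $\cH_L$. Hence $\sigma$ and
$\pi$ are inverse to each other.
\end{proof}

It remains to compute the stabilizer. The point is that a morphism in $\cD$ is
itself an algebraic class.

\begin{proposition}\label{stabilizer}
Restriction along $\spe$ identifies $\Aut^\otimes(\eta)$ with the stabilizer of
$c_\eta$ in $G_K$.
\end{proposition}

\begin{proof}
By rigidity, a morphism $f\colon\spe(N)\to\spe(N')$ is an element of
$Z(N^\vee\otimes N')$. Since tensor functors respect duality,
\begin{equation}\label{class of map}
c_\eta(f)=\eta(f)\quad\text{in}\quad
\omega(N^\vee\otimes N')_K=\Hom(\omega(N),\omega(N'))_K.
\end{equation}
Let $R$ be a $K$-algebra. An element $g\in G(R)$ acts on
$\Hom(\omega(N),\omega(N'))_R$ by $u\mapsto g_{N'}ug_N^{-1}$. So $g$ fixes
$c_\eta$ if and only if
\begin{equation}\label{commute}
g_{N'}\,\eta(f)=\eta(f)\,g_N\qquad\text{for all }f\colon\spe(N)\to\spe(N').
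\end{equation}
(For sufficiency, take $N=\one$.) The restriction of a tensor automorphism of
$\eta_R$ satisfies \eqref{commute}. We show that, conversely, any $g$ satisfying
\eqref{commute} extends uniquely to $\cD$.

For $P\in\cD$ choose $i\colon P\to\spe(N)$ and $r\colon\spe(N)\to P$ with
$ri=\id$. Naturality forces $g_P=\eta(r)g_N\eta(i)$. With this definition, for
$u\colon P\to P'$ and a similar choice $(N',i',r')$ for $P'$, equation
\eqref{commute} gives
\[
g_{P'}\eta(u)=\eta(r')\,g_{N'}\,\eta(i'ur)\,\eta(i)
=\eta(r'i'ur)\,g_N\,\eta(i)=\eta(u)g_P.
\]
Thus $g_P$ is natural in $P$ and, taking $u=\id$, independent of the choices.
Using $i\otimes i'$ and $r\otimes r'$ for $P\otimes P'$ shows that it is
compatible with tensor products. The same construction applied to $g^{-1}$ gives
its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{stabilizer}, $\Aut^\otimes(\eta)$ is the stabilizer of
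$c_\eta$, a closed subgroup of $G_K$. Let $L$ be an algebraic closure of $K$. By
Proposition~\ref{orbit}, the map $G_K/\Aut^\otimes(\eta)\to\cH_K$ becomes an
isomorphism over $L$, so it is an isomorphism. Finite type, smoothness and
dimension can be checked after a field extension. Hence $\cH$ is a nonempty
smooth affine variety of the stated dimension. It is homogeneous by
Proposition~\ref{orbit}, applied over an algebraic closure of $k$. Finally,
$\cP$ is a domain and a quotient of the finitely generated algebra $A$, so
$\trdeg_k\cP=\dim\cP\le\dim A$.
\end{proof}

The rational structure on crystalline cohomology, which is the starting point of
the proof in \cite{AF}, now follows from the theorem.

\begin{corollary}\label{form}
If $k$ and $K$ are algebraically closed, there is a tensor functor
$\eta_0\colon\cD\to\Vect_k$ with tensor isomorphisms $\eta_0\otimes K\simeq\eta$
and $\eta_0\circ\spe\simeq\omega$.
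\end{corollary}

\begin{proof}
By Theorem~\ref{general} there are $c_0\in\cH(k)$ and $g\in G(K)$ with
$gc_\eta=c_0$. Replacing $\beta$ by $g\beta$, we may assume that $c_\eta$ is
defined over $k$. By \eqref{class of map}, $\eta(f)$ then maps $\omega(N)$ into
$\omega(N')$ for every $f\colon\spe(N)\to\spe(N')$. For $P,N,i,r$ as above, put
$\eta_0(P)=\eta(r)(\omega(N))\subset\eta(P)$. This is a $k$-structure on
$\eta(P)$, because the idempotent $\eta(ir)$ is defined over $k$. Every
$u\colon P\to P'$ respects these structures, since $ur=r'(i'ur)$. As before, it
follows that they are independent of the choices and compatible with tensor
products. Taking $i=r=\id$ gives $\eta_0(\spe(N))=\omega(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the data of Example~\ref{motivic data}. Part (1) is
Proposition~\ref{injective}. Parts (2), (3) and (5) follow from
Theorem~\ref{general} and the inclusion $\cP_p(M)\subset\cP_p(\gen M)$. In part
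(4), the existence of $\eta_0$ is Corollary~\ref{form}. For any choice of
$\eta_0$ and of $\eta_0\circ\spe\simeq R_\dR$, the required isomorphism is
Theorem~\ref{general} with $K=k=\Qb$ and $\eta=\eta_0$.
\end{proof}

\begin{remark}
The algebra $\cP_p(M)$ is the image of the finitely generated subalgebra of $A$
generated by the functions $[M,z,\xi]$. Its transcendence degree is therefore at
most the dimension of that subalgebra. This is the finer bound of
\cite[\S6]{AF}.
\end{remark}

\begin{example}\label{groups}
Let $H$ be a reductive closed subgroup of $G$. Take $\cD=\Rep_k(H)$, let $\spe$
be restriction, and let $\eta$ be the forgetful functor. Every representation of
$H$ is a subquotient of a restricted one \cite[Proposition 2.21]{DM}, hence a
summand of it, so Notation~\ref{data} applies. Here $Z(V)=V^H$ and
$\Aut^\otimes(\eta)=H$. Theorem~\ref{general} and Proposition~\ref{injective}
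say that $G/H$ is affine and classifies the tensor transformations $V^H\to V$,
all of which are injective. We thus recover the reductive case of Haines's
theorem in characteristic zero.

Haines's theorem also covers non reductive subgroups, where
Proposition~\ref{injective} can fail. If $H$ is the upper unipotent subgroup of
$\mathrm{SL}_2$, then $V^H$ is graded by non negative weights. The projection
onto its weight zero part is a tensor transformation which is not injective.
\end{example}

\section{Other base fields and the mixed case}\label{S:mixed}

Theorem~\ref{general} assumes neither that $k$ is algebraically closed nor that
$\cC$ is semisimple. The remaining versions of the theorem in \cite{AF} are
therefore special cases of it.

\begin{example}(Subfields of $\Qb$.)
Let $M$ be a motive with good reduction over a field $F\subset\Qb$, with
coefficients in $F$, subject to the hypothesis of
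\S\ref{S:conventions}\eqref{motives}. Example~\ref{motivic data} applies
unchanged with $k=F$. So $\cH_M$ is a smooth affine homogeneous variety over
$F$, which is \cite[Corollary 6.7]{AF}, and
$\trdeg_F\cP_p(\gen M)\le\dim\cH_M$. For $F=\bQ$ one may take $K=\bQ_p$. When
$M$ is the motive of a smooth projective variety over $\bQ$, this gives
\cite[Theorem 1.1]{AF}, together with the description of the stabilizer over
$\bQ_p$ and the dimension formula which follow it there.
\end{example}

\begin{example}(Mixed motives.)
In \cite[\S9]{AF}, $M$ belongs to a tannakian category of mixed motives on which
the realizations are fiber functors, Berthelot's isomorphism holds, and the
reductions modulo $p$ form a semisimple abelian category. Mixed Tate motives are
an example. These assumptions again provide the data of Notation~\ref{data},
with $\cC=\gen M$ and $\cD=\gen{\spe(M)}$. Hence Theorem~\ref{main} holds for
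such $M$ as well.
\end{example}

\end{document}
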